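\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title{Lambert cubes and conjugacy classes of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brady, Clay and Dani that a finitely
presented subgroup of a hyperbolic group can have infinitely many conjugacy
classes of elements of finite order. The proof involves no branched covers
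and no analysis of flat planes, and the ambient group is CAT($-1$).

The same argument gives infinitely many conjugacy classes of subgroups
isomorphic to any prescribed nontrivial finite group.
\end{abstract}

\maketitle

\section*{Introduction}

A hyperbolic group has only finitely many conjugacy classes of finite
subgroups. Brady, Clay and Dani \cite[Theorem~4.1]{BrCD2} showed that its
finitely presented subgroups need not have this property. They modify Brady's
$125$-fold branched cover of a product of three graphs \cite{Br}, and lift an
involution to it by a calculation with permutations. Hyperbolicity and finite
presentability are imported from the proof of the main theorem of \cite{Br}.
Lodha \cite{Lo} later reproved Brady's theorem using a subcomplex of a product
of graphs in place of the branched cover, and Kropholler \cite{Kr} generalized
both constructions. In each of these, the delicate point is hyperbolicity.
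It is proved by following a hypothetical flat plane from cube to cube until it
crosses one of certain special edges, and estimating the angle there.

In this paper hyperbolicity becomes a local check. We use Lodha's complex, but
give each cube the shape of a \emph{Lambert cube}: a hyperbolic polyhedron
whose dihedral angles are right angles, except along three disjoint edges.
These three edges match the special edges, and the link condition shows at
once that the complex is locally CAT($-1$). We also replace Lodha's defining
graph by one given by a single equation over $\F_5$. The required involution
is then a change of sign. The Lambert cube is classical (see \cite{Ke}), but
to our knowledge it has not been applied to these complexes before.

Section~\ref{sec:conj} gives the criterion for counting conjugacy classes and
states the general results that we quote, namely Bestvina--Brady Morse theory
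and standard facts about curvature. Nothing from \cite{Br,BrCD2,Kr,Lo} is
assumed in the proof. Section~\ref{sec:cube} describes the Lambert cube. The
main result is Theorem~\ref{th:main} in Section~\ref{sec:main}.

\section{Separating conjugacy classes by height}\label{sec:conj}

Let a group $G$ act on a space $X$, and let $\varphi\co G\to\Z$ be a
homomorphism. A function $f\co X\to\R$ is \emph{$\varphi$-equivariant} if
$f(gx)=f(x)+\varphi(g)$ for all $g\in G$ and $x\in X$.

\begin{proposition}\label{prop:conj}
Suppose that $\varphi$ is onto, that $f$ is $\varphi$-equivariant, and that a
finite subgroup $Q<G$ has exactly one fixed point in $X$. Then the
$G$-conjugates of $Q$ lie in $K=\ker\varphi$ and form infinitely many
$K$-conjugacy classes.
\end{proposition}

\begin{proof}
Every finite subgroup of $G$ lies in $K$. Let $x$ be the fixed point, and
choose $g$ with $\varphi(g)=1$. The only fixed point of $g^nQg^{-n}$ is
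$g^nx$. An element of $K$ conjugating $g^nQg^{-n}$ to $g^mQg^{-m}$ must
therefore send $g^nx$ to $g^mx$. Since $K$ preserves $f$, this forces $n=m$.
\end{proof}

\begin{remark}
This is the isolated fixed point argument of \cite{BrCD1}, which builds on
examples of Feighn--Mess \cite{FM} and Leary--Nucinkis \cite{LN}.
\end{remark}

A \emph{Morse function} on a cube complex is a real-valued function that is
affine and nonconstant on each cube of positive dimension, and whose values on
the vertices form a closed discrete set. The \emph{ascending} (respectively
\emph{descending}) \emph{link} of a vertex $v$ is the part of its link coming
from the cubes on which the function has its minimum (respectively maximum)
at~$v$.

\begin{theorem}[{Bestvina--Brady \cite[Theorem~4.1]{BeBr}}]\label{th:bb}
Let $Y$ be a finite connected cube complex with contractible universal cover
$X$. Let $\varphi\co\pi_1(Y)\to\Z$ be an epimorphism, and let $f\co X\to\R$ be
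a $\varphi$-equivariant Morse function. If all ascending and descending links
are simply connected, then $\ker\varphi$ is finitely presented.
\end{theorem}

We also use the following facts from \cite{BH}.
\begin{enumerate}
\item[(C1)] A finite metric graph is CAT(1) if all its embedded cycles have
length at least $2\pi$. The spherical join of two CAT(1) spaces is CAT(1)
\cite[II.3.15]{BH}.
\item[(C2)] Let a finite connected complex be built from convex hyperbolic
polyhedra, glued by isometries of faces. If its vertex links are CAT(1), then
its universal cover is CAT($-1$) \cite[II.5.2, II.4.1]{BH}.
\item[(C3)] A CAT($-1$) space is contractible, and the fixed set of any
isometry is convex. A group acting properly and cocompactly by isometries on
such a space is hyperbolic.
\end{enumerate}

\section{A Lambert cube}\label{sec:cube}

Throughout, the index $i$ runs over $1,2,3$ and is read modulo $3$. In the
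Klein model, $\mathbb{H}^3$ is the open unit ball of $\R^3$. A half-space
$n\cdot u\le r$ has outward normal $(n;r)$ for the Lorentz product
$\la(n;r),(n';r')\ra=n\cdot n'-rr'$. If the boundaries of two half-spaces with
outward normals $\nu,\nu'$ meet, then their interior dihedral angle has cosine
$-\la\nu,\nu'\ra/\sqrt{\la\nu,\nu\ra\la\nu',\nu'\ra}$. Define
\[
P=\{\,u\in\R^3 : u_i\ge0 \text{ and } 4u_i+u_{i+1}\le2 \text{ for all } i\,\}.
\]
Since $P\subset[0,\frac12]^3$, this is a compact convex polyhedron in
$\mathbb{H}^3$.

\begin{lemma}\label{lem:cube}
The functions $t_i=4u_i/(2-u_{i+1})$ define a homeomorphism $P\to[0,1]^3$ that
takes faces to faces. Along the three disjoint edges
$\{t_i=1,\ t_{i+1}=0\}$, the dihedral angle of $P$ is
$\theta=\arccos(1/\sqrt{13})>\pi/3$. The other nine dihedral angles are
$\pi/2$.
\end{lemma}

\begin{proof}
Given $t\in[0,1]^3$, its preimages in $P$ are the fixed points of the
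contraction $u\mapsto\bigl(t_i(2-u_{i+1})/4\bigr)_i$ of $[0,\frac12]^3$. So the
map is a continuous bijection, and hence a homeomorphism. The six inequalities
defining $P$ become equalities exactly where $t_i=0$ and where $t_i=1$, so
faces correspond to faces.

The faces $t_i=0$ and $t_i=1$ have outward normals $\mu_i=(-e_i;0)$ and
$\nu_i=(4e_i+e_{i+1};2)$, where $e_1,e_2,e_3$ is the standard basis. We have
$\la\mu_i,\mu_i\ra=1$ and $\la\nu_i,\nu_i\ra=13$, while
\[
\la\mu_i,\mu_{i+1}\ra=\la\nu_i,\nu_{i+1}\ra=\la\nu_i,\mu_{i+2}\ra=0,
\qquad \la\nu_i,\mu_{i+1}\ra=-1 .
\]
This accounts for all twelve edges.
\end{proof}

\section{Finitely presented subgroups of CAT($-1$) groups}\label{sec:main}

\begin{theorem}\label{th:main}
There is a CAT($-1$), and hence hyperbolic, group $G$ with an epimorphism
$\varphi\co G\to\Z$ whose kernel is finitely presented and has infinitely many
conjugacy classes of elements of order two.
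\end{theorem}

We define a graph $\Gamma$ with an involution in subsection~\ref{sub:graph},
and build a cube complex $Y$ from it in subsection~\ref{sub:complex}. The group
$G$ will be the extension of $\pi_1(Y)$ by this involution.

\subsection{The graph $\Gamma$}\label{sub:graph}

Let $A$ and $B$ be disjoint copies of $\F_5^\times\times\F_5$, with elements
written $(x,y)$ and $[m,c]$ respectively. Let $\Gamma$ be the bipartite graph
on $A\sqcup B$ in which
\[
(x,y)\sim[m,c]\quad\Longleftrightarrow\quad y+c=xm .
\]
Write $N(v)$ for the set of neighbors of $v$ in $\Gamma$. Split the vertices
into four classes, indexed by $\Z/4$, so that $A=V_0\sqcup V_2$ and
$B=V_1\sqcup V_3$:
\[
V_0\co x=\pm1,\qquad V_1\co m=\pm1,\qquad V_2\co x=\pm2,\qquad V_3\co m=\pm2 .
\]
Finally, set $\sigma(x,y)=(x,-y)$ and $\sigma[m,c]=[-m,-c]$.

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item Every embedded cycle in $\Gamma$ has at least six edges.
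\item For $j$ even and $k$ odd, $V_j\cup V_k$ spans a connected subgraph. In
particular, every vertex has a neighbor in both classes on the opposite side.
\item The map $\sigma$ is an involution of $\Gamma$ that preserves each $V_j$.
It fixes the vertex $a_*=(1,0)\in A$ and no vertex of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If distinct vertices $(x,y)$ and $(x',y')$ are both adjacent to $[m,c]$,
then $y-y'=(x-x')m$. Hence $x\ne x'$, and $m$ and $c$ are determined. So the
bipartite graph $\Gamma$ has no $4$-cycle.

(2) Let the two classes be given by $\pm x$ and $\pm m$. For each $y$, the
subgraph contains the path
\begin{equation}\label{eq:path}
(x,y)\sim[m,xm-y]\sim(-x,y-2xm)\sim[-m,3xm-y]\sim(x,y+xm).
\end{equation}
Since $xm$ generates $\F_5$ additively, all these paths lie in one component.
Together they visit every vertex of the subgraph.

(3) This is immediate from the formulas.
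\end{proof}

\begin{remark}
Properties (1) and (2) say that $\Gamma$ is \emph{sizeable} in the terminology
of \cite{Kr}. The graph is part of the point--line incidence graph of the plane
$\F_5^2$. It is also a $5$-fold cover of $K_{4,4}$, like the graphs that occur
along the branching locus in \cite{Br,BrCD2}.
\end{remark}

\subsection{The complex $Y$}\label{sub:complex}

Let $\Lambda$ be the complete bipartite graph on $A\sqcup B$. Identify each edge
$ab$ with $[0,1]$, putting $a\in A$ at $0$ and $b\in B$ at $1$. This gives
coordinates $t_1,t_2,t_3$ on every $3$-cube of $\Lambda^3$, and they agree on
common faces. The following is Lodha's construction \cite{Lo}, applied to our
graph.

\begin{definition}
A cube $a_1b_1\times a_2b_2\times a_3b_3$ of $\Lambda^3$, with $a_i\in A$ and
$b_i\in B$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
a_1\sim b_2,\qquad a_2\sim b_3,\qquad a_3\sim b_1\qquad\text{in }\Gamma .
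\end{equation}
The vertex $o=(a_*,a_*,a_*)$ lies in the admissible cube $(a_*b)^3$ for any
$b\in N(a_*)$. Let $Y$ be the component containing $o$ of the union of the
closed admissible cubes, and let $X$ be its universal cover.
\end{definition}

Let $v=(v_1,v_2,v_3)$ be a vertex of $Y$. A $3$-cube of $\Lambda^3$ at $v$ has
the form $v_1w_1\times v_2w_2\times v_3w_3$, where $w_i$ is on the opposite side
of $\Lambda$ from $v_i$. Thus $\Lk(v,Y)$ is the union of the triangles
$w_1*w_2*w_3$ for which this cube is admissible. If the $v_i$ do not all lie on
one side, then there is an $i$ with $v_i\in B$ and $v_{i+1}\in A$. Both
\eqref{eq:adm} and $P$ are invariant under cyclic permutation of the indices,
so we may take $i=1$.

\begin{lemma}\label{lem:links}
With this convention, the links of $Y$ are as follows.
\[
\begin{array}{c|c|c}
\text{sides of } v & \text{conditions on } w_1,w_2,w_3 & \Lk(v,Y)\\ \hline
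AAA & w_1\sim v_3,\ w_2\sim v_1,\ w_3\sim v_2 & N(v_3)*N(v_1)*N(v_2)\\
BBB & w_1\sim v_2,\ w_2\sim v_3,\ w_3\sim v_1 & N(v_2)*N(v_3)*N(v_1)\\
BAA & w_1\sim w_2,\ w_3\sim v_2 & \Gamma*N(v_2)\\
BAB & w_1\sim w_2,\ w_3\sim v_1 & \Gamma*N(v_1)
\end{array}
\]
\end{lemma}

\begin{proof}
Substitute into \eqref{eq:adm}, taking $(a_i,b_i)=(v_i,w_i)$ if $v_i\in A$, and
$(a_i,b_i)=(w_i,v_i)$ if $v_i\in B$. In the last two rows there is a third
condition, namely $v_3\sim v_1$ and $v_2\sim v_3$ respectively. It does not
involve the $w_i$, and it holds because $v$ lies in some admissible cube.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sub:proof}
\leavevmode

\medskip\noindent
\emph{Step 1. The metric.}
Identify each $3$-cube of $Y$ with $P$, using the coordinates $t_i$ and
Lemma~\ref{lem:cube}. The identifications agree on common faces, so $Y$ becomes
a piecewise hyperbolic complex.

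The link of a vertex of $P$ is a spherical triangle whose angles are the
dihedral angles at that vertex. At a vertex of type $AAA$ or $BBB$ these are
all $\pi/2$. At a vertex of type $BAA$ or $BAB$ we have $t_1=1$ and $t_2=0$, so
the angle at $w_3$ is $\theta$ and the other two are $\pi/2$. In both cases the
triangle is the spherical join of the point $w_3$ with the arc $w_1w_2$. This
arc has length $\pi/2$ in the first case and $\theta$ in the second.

By Lemma~\ref{lem:links}, each link of $Y$ is therefore the spherical join of a
discrete set with a metric graph. The graph is either complete bipartite with
edges of length $\pi/2$, or is $\Gamma$ with edges of length $\theta$. Its
embedded cycles have length at least $4\cdot\pi/2=2\pi$ in the first case, and
at least $6\theta>2\pi$ in the second, by Lemma~\ref{lem:graph}(1). By (C1) and
(C2), the space $X$ is CAT($-1$).

\medskip\noindent
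\emph{Step 2. The group and its involution.}
The involution $\sigma$ acts on $\Lambda$, and diagonally on $\Lambda^3$. It
preserves admissibility and the coordinates $t_i$, and it fixes $o$. So it is
an isometry of $Y$. Choose a point $\tilde o\in X$ over $o$, and let $\tau$ be
the lift of $\sigma$ that fixes $\tilde o$. Then $\tau^2$ is a deck
transformation with a fixed point, so $\tau$ has order two. The group
\[
G=\pi_1(Y)\rtimes\la\tau\ra
\]
acts properly and cocompactly by isometries on $X$. It is thus a CAT($-1$)
group, and is hyperbolic.

Since $\sigma$ preserves $B$ and fixes no vertex of $B$, it preserves no edge
of $\Lambda$. It therefore has only finitely many fixed points in $\Lambda$,
and hence in $Y$. The fixed set of $\tau$ is consequently discrete. It is also
convex, so it is the single point $\tilde o$.

\medskip\noindent
\emph{Step 3. The Morse function.}
In this step we use the affine structure given by the coordinates $t_i$. Each
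edge of $\Lambda$ joins $V_j$ to $V_{j+1}$ for some $j\in\Z/4$. Define
$\ell\co\Lambda\to\R/\Z$ by sending $V_j$ to $j/4$, and sending such an edge
linearly onto the arc $[j/4,(j+1)/4]$. The map
\[
Y\to\R/\Z,\qquad (z_1,z_2,z_3)\mapsto\ell(z_1)+\ell(z_2)+\ell(z_3)
\]
lifts to $f\co X\to\R$. On each $3$-cube, $f$ is a constant plus
$(\pm t_1\pm t_2\pm t_3)/4$, and it takes vertices into $\frac14\Z$. So $f$ is
a Morse function. Since $\ell\circ\sigma=\ell$, for each $g\in G$ the
continuous function $f\circ g-f$ is integer-valued, and hence is a constant
$\varphi(g)$. This defines a homomorphism $\varphi\co G\to\Z$ for which $f$ is
equivariant.

If $v_i\in V_j$, then $f$ increases along the edge from $v$ toward $w_i$ when
$w_i\in V_{j+1}$, and decreases when $w_i\in V_{j-1}$. So the ascending and
descending links are obtained from the table in Lemma~\ref{lem:links} by
restricting each $w_i$ to one of the two classes on its side. By
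Lemma~\ref{lem:graph}(2), each factor $N(\cdot)$ restricts to a nonempty set,
and the factor $\Gamma$ restricts to a connected graph. The join of two
nonempty discrete sets is also a connected graph. Hence every ascending or
descending link is the join of a connected graph with a nonempty discrete set.
Such a join is a union of cones over the same connected base, and so is simply
connected.

\medskip\noindent
\emph{Step 4. The kernel.}
Ascending links are nonempty, so $f$ is unbounded. As $G$ acts cocompactly, it
follows that $\varphi\neq0$. After dividing $f$ and $\varphi$ by a positive
integer, we may assume that $\varphi$ is onto. Its restriction to $\pi_1(Y)$ is
then onto as well, because $\varphi(\tau)=0$.

Let $K=\ker\varphi$. By Steps 1 and 3 and Theorem~\ref{th:bb}, the group
$K\cap\pi_1(Y)$ is finitely presented. It has index two in $K$, so $K$ is
finitely presented. By Step 2 and Proposition~\ref{prop:conj}, the conjugates
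of $\tau$ form infinitely many conjugacy classes of elements of order two in
$K$. \qed

\begin{remark}
In particular $K$ is not hyperbolic, so we have also reproved Brady's theorem
\cite{Br} that hyperbolic groups can have finitely presented non-hyperbolic
subgroups. Moreover, each vertex of $\Gamma$ has exactly two neighbors in each
class on the opposite side, so all the ascending and descending links are
$2$-spheres. By \cite[Theorem~4.7]{Br}, a kernel with such links is not of type
F$_3$. Thus $K$ has the same finiteness properties as the example in
\cite{BrCD2}.
\end{remark}

\subsection{Other finite subgroups}

Only the graph has to change in order to replace $\Z/2$ by another finite
group.

\begin{theorem}
For every nontrivial finite group $Q$, some CAT($-1$) group has a finitely
presented subgroup with infinitely many conjugacy classes of subgroups
isomorphic to $Q$.
\end{theorem}

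\begin{proof}
Let $M=\F_5[Q]$ be the group algebra, and put
\[
A=\F_5^\times\times M,\qquad
B=\{\lambda q:\lambda\in\F_5^\times,\ q\in Q\}\times M .
\]
Define $\Gamma$ by the same equation $y+c=xm$, and define the classes $V_j$ as
before, using $x$ and the coefficient $\lambda$ of $m=\lambda q$. The proof of
Lemma~\ref{lem:graph}(1) is unchanged. For part (2), use the paths
\eqref{eq:path} with $m=\lambda q$ for all $q\in Q$, and note that the elements
$x\lambda q$ generate $M$ additively.

The group $Q$ acts on $\Gamma$ by left multiplication on $y$, $m$ and $c$. It
preserves each $V_j$, fixes $a_*=(1,0)$, and acts freely on $B$. As in Step 2,
it acts on $Y$ by isometries and lifts to a copy of $Q$ whose only fixed point
in $X$ is $\tilde o$. The rest of subsection~\ref{sub:proof} now applies to
$G=\pi_1(Y)\rtimes Q$, with $K\cap\pi_1(Y)$ of index $|Q|$ in $K$.
\end{proof}

\begin{thebibliography}{10}

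\bibitem{BeBr}
{\sc M.~Bestvina and N.~Brady}, {\em Morse theory and finiteness properties of
groups}, Invent. Math., 129 (1997), pp.~445--470.

\bibitem{Br}
{\sc N.~Brady}, {\em Branched coverings of cubical complexes and subgroups of
hyperbolic groups}, J. London Math. Soc. (2), 60 (1999), pp.~461--480.

\bibitem{BrCD1}
{\sc N.~Brady, M.~Clay, and P.~Dani}, {\em Morse theory and conjugacy classes
of finite subgroups}, Geom. Dedicata, 135 (2008), pp.~15--22.

\bibitem{BrCD2}
{\sc N.~Brady, M.~Clay, and P.~Dani}, {\em Morse theory and conjugacy classes
of finite subgroups II}, arXiv:0905.0095.

\bibitem{BH}
{\sc M.~R. Bridson and A.~Haefliger}, {\em Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{FM}
{\sc M.~Feighn and G.~Mess}, {\em Conjugacy classes of finite subgroups of
Kleinian groups}, Amer. J. Math., 113 (1991), pp.~179--188.

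\bibitem{Ke}
{\sc R.~Kellerhals}, {\em On the volume of hyperbolic polyhedra}, Math. Ann.,
285 (1989), pp.~541--569.

\bibitem{Kr}
{\sc R.~Kropholler}, {\em Hyperbolic groups with finitely presented subgroups
not of type $F_3$}, with an appendix by G.~Gardam, arXiv:1808.09505.

\bibitem{LN}
{\sc I.~J. Leary and B.~E.~A. Nucinkis}, {\em Some groups of type $VF$},
Invent. Math., 151 (2003), pp.~135--165.

\bibitem{Lo}
{\sc Y.~Lodha}, {\em A hyperbolic group with a finitely presented subgroup that
is not of type $FP_3$}, arXiv:1403.6716.

\end{thebibliography}

\end{document}
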